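\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{theoremat}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}
\title[Property F in positive characteristic]{Finite braided categories, harmonic norms and Property F in positive characteristic}
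\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over any algebraically closed field of positive characteristic, all braid group representations defined by a finite braided category without tensor-nilpotent objects have finite image. The category need not be semisimple, and need not have duals. It follows that the characteristic polynomials of braids are locally constant in algebraic families of such categories. This gives a spectral form of Ocneanu rigidity for all fusion categories in positive characteristic, including those of global dimension zero, and for all finite-dimensional quasitriangular bialgebras. The proof averages the symmetric differentials of non-archimedean harmonic norms against a Frobenius--Perron vector, which produces polynomial functions on the space of finite subsets of $\CC$. Along the way, we extend Vafa's theorem to the non-rigid case, in every characteristic.
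\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classification of monoidal categories and their actions rests on two kinds of general results. Results of the first kind translate the problem into algebra. Thus Ostrik \cite{Os} describes module categories over a fusion category by algebra objects, and Stroi\'nski \cite{St} removes the need for duals by taking the algebra objects in Tambara modules. This opens the theory to arbitrary finitary monoidal categories in the sense of \cite{MM}.

Results of the second kind say that the answer is discrete. The basic one is Ocneanu rigidity.

\begin{theorem*}[{\cite[Sections 2 and 9]{ENO}}]
Up to equivalence, a fusion ring has only finitely many categorifications by fusion categories of non-zero global dimension.
\end{theorem*}

Its proof is an averaging argument, which uses three hypotheses:
\begin{enumerate}
\item every object has duals;
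\item the category is semisimple;
\item the global dimension is invertible.
\end{enumerate}
The last one fails in characteristic $p$ already for vector spaces graded by a group of order $p$. Without the second, continuous families do exist.

It is then natural to ask which invariants are able to move in a family. We consider the representations of braid groups. These are attached to any braided category, and, through the Drinfeld center, to the Morita class of any finite tensor category. (By \cite{Ta} and \cite{PS}, the center can itself be described by two-sided Tambara modules.) On two strands, the answer is given by the theorem of Anderson--Moore \cite{AM} and Vafa \cite{Va}, in the following form due to Etingof.

\begin{theorem*}[{\cite{Et}}]
In a rigid finite braided tensor category over $\CC$, some power of the squared braiding is unipotent.
\end{theorem*}

Similarly, Etingof and Gelaki \cite{EG} show that a finite-dimensional Hopf algebra in positive characteristic has finite exponent. These results concern twists. They give no information on a general braid, even on three strands.

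Our goal is to treat all braids in positive characteristic, with none of the three hypotheses. We call a braided category \emph{finite} if it is either finitary, or finite abelian with an exact tensor product. We call it \emph{reduced} if no non-zero object has a vanishing tensor power. The ground field $\Bbbk$ is algebraically closed. We first remove duals from Vafa's theorem.

\begin{theoremat}[{Theorem~\ref{Vafa}}]\label{Intro1}
In a reduced finite braided category, over a field of any characteristic, all eigenvalues of the squared braiding are roots of unity.
\end{theoremat}

The following is our main result.

\begin{theoremat}[{Theorem~\ref{Main}}]\label{Intro2}
Let $\cB$ be a reduced finite braided category over a field of characteristic $p>0$. For every $X\in\cB$ and every $n$, the braid group $B_n$ acts on $X^{\otimes n}$ through a finite quotient.
\end{theoremat}

In the terminology of \cite{NR}, every such category has \emph{Property F}. Over $\CC$ this property is exceptional. For braided fusion categories, Naidu and Rowell conjecture that it is equivalent to weak integrality; see \cite{GN} and \cite{LR} for results in the two directions.

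Theorem~\ref{Intro2} is automatic for $\Bbbk=\overline{\FF}_p$. Its content is that no transcendental parameter of $\cB$ can appear in an eigenvalue of a braid. Applying it at the generic points of a family gives the next statement, which is not automatic even over $\overline{\FF}_p$.

\begin{theoremat}[{Theorems~\ref{FusionFamilies} and~\ref{BialgebraFamilies}}]\label{Intro3}
Let $\operatorname{char}\Bbbk>0$ and fix a fusion ring. Let $\cC$ range over all fusion categories with this Grothendieck ring, and let $I_{\cC}\in\cZ(\cC)$ be induced from the sum of the simple objects.
\begin{enumerate}
\item For each $n$, a single finite quotient of $B_n$ acts on $X^{\otimes n}$ for all $\cC$ and all $X\in\cZ(\cC)$.
\item The categories $\cC$ fall into finitely many classes, such that within one class every braid, on any number $n$ of strands, has the same characteristic polynomials on the multiplicity spaces of $I_{\cC}^{\otimes n}$.
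\end{enumerate}
The analogous statements hold for quasitriangular bialgebras of a fixed dimension.
\end{theoremat}

This falls short of full Ocneanu rigidity in characteristic $p$: we do not prove that each class contains only finitely many categories.

We now describe the proof of Theorem~\ref{Intro2}. A transcendental eigenvalue gives an unbounded local system, with coefficients in a local field, on the space of configurations of points in $\CC$. By the harmonic theory of Gromov--Schoen \cite{GS}, it has a non-zero symmetric differential. We evaluate these differentials on polynomial vector fields, and obtain polynomials in the positions of the points, of degree bounded independently of the number of points. When two points collide, their labels are tensored. If the points are labelled by an idempotent regular element, multiplicities become invisible, and we obtain a polynomial function on finite subsets of $\CC$. Such a function is constant, and positivity then forces all the differentials to vanish.

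Several ideas come from elsewhere. Deducing finite monodromy from the vanishing of symmetric differentials is the strategy of \cite{BKT}; there the variety has no such differentials at all, whereas configuration spaces have many. Lemma~\ref{Ran} is an elementary relative of the contractibility of the Ran space in \cite{BD}. The use of determinants in Section~\ref{s3} goes back to \cite{Va} and \cite{Et}. Non-abelian Hodge theory was applied to braided fusion categories over $\CC$ by Godfard \cite{Go}, who uses Ocneanu rigidity as an input. The only deep result we use without proof is Theorem~\ref{Harmonic}.

The contents of the sections are as follows.
\begin{itemize}
\item Section~\ref{s2} fixes notation and constructs regular elements in the absence of duals.
\item Section~\ref{s3} proves Theorem~\ref{Intro1}.
\item Section~\ref{s4} recalls the characteristic polynomial of a local system, and determines its behaviour when two points collide.
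\item Section~\ref{s5} proves Theorem~\ref{Intro2}.
\item Section~\ref{s6} proves Theorem~\ref{Intro3}, and shows by examples that the hypotheses are needed.
\end{itemize}

\section{Preliminaries}\label{s2}

\subsection{Notational conventions}
\begin{itemize}
\item Categories are linear over an algebraically closed field $\Bbbk$. Associators are suppressed.
\item $\Conf_n\subset\CC^n$ is the space of ordered $n$-tuples of distinct points. Its fundamental group is the pure braid group $P_n\subset B_n$.
\item $A_{ij}\in P_n$, for $i<j$, are the standard generators. They are conjugate in $B_n$ to $A_{12}$, the square of the first elementary braid.
\item $\tau_n\in P_n$ is the full twist. It is central in $B_n$.
\item $\partial\colon P_{n-1}\to P_n$ replaces the first strand by two parallel strands. Its image commutes with $A_{12}$.
\end{itemize}
We will use the standard relations
\begin{equation}\label{TwistRelations}
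\tau_n=\prod_{i<j}A_{ij}\qquad\text{and}\qquad \tau_n=A_{12}\,\partial(\tau_{n-1}),
\end{equation}
where the product is taken in a suitable order.

\subsection{Finite braided categories}

\begin{definition}\label{FiniteDef}
A \emph{finite braided category} is a category $\cB$ with a bilinear tensor product, an associator and a braiding, satisfying the pentagon and hexagon axioms, such that one of the following holds:
\begin{enumerate}
\item[(a)] $\cB$ is finitary, i.e.\ equivalent to the category of finitely generated projective modules over a finite-dimensional algebra;
\item[(b)] $\cB$ is equivalent to the category of all finitely generated modules over a finite-dimensional algebra, and $\otimes$ is exact in each variable.
\end{enumerate}
It is \emph{reduced} if $X^{\otimes m}\neq0$ for all $X\neq0$ and $m\geq1$.
\end{definition}

We require neither duals nor a unit object. Finite braided tensor categories in the sense of \cite{EGNO} are reduced examples, and so are the categories of modules over finite-dimensional quasitriangular bialgebras.

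In case (a), let $\cS$ be a set of representatives of the indecomposable objects, put $\langle S,Y\rangle=\Hom(S,Y)/\operatorname{rad}(S,Y)$, and let ``exact'' mean ``split exact''. In case (b), let $\cS$ be a set of representatives of the simple objects, and put $\langle S,Y\rangle=\Hom(P(S),Y)$, where $P(S)$ is the projective cover. In both cases $\langle S,-\rangle$ is an exact functor, and $\dim\langle S,Y\rangle$ is the multiplicity of $S$ in $Y$.

We write $\Gr(\cB)$ for the real Grothendieck algebra. It is commutative, possibly non-unital, and has non-negative structure constants in the basis $\cS$. We denote an object and its class by the same letter.

An endomorphism of $Y$ decomposes it into generalized eigenobjects, $Y=\bigoplus_\lambda Y_\lambda$. Its \emph{eigenvalues} are the $\lambda$ with $Y_\lambda\neq0$. Linear functors preserve this decomposition. In particular, the eigenvalues on $Y$ are those which occur on some $\langle S,Y\rangle$.

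The group $P_n$ acts on $X_1\otimes\cdots\otimes X_n$, naturally in the \emph{labels} $X_i$. We obtain representations
\[
V(X_1,\ldots,X_n;S)=\langle S,X_1\otimes\cdots\otimes X_n\rangle ,
\]
which we also regard as local systems on $\Conf_n$. Naturality and the hexagon axioms give the following properties.
\begin{enumerate}
\item[(V1)] A short exact sequence in one label gives a short exact sequence of local systems.
\item[(V2)] Permuting the labels amounts to pulling back along the corresponding permutation of the coordinates.
\item[(V3)] The restriction of $V(X_1,X_2,X_3,\ldots,X_n;S)$ along $\partial$ is isomorphic to $V(X_1\otimes X_2,X_3,\ldots,X_n;S)$.
\end{enumerate}

\subsection{Regular elements}

Without duals there is no single Frobenius--Perron dimension. We instead construct one adapted to a given object. An element of $\Gr(\cB)$ is \emph{non-negative} if its coefficients are.

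\begin{lemma}\label{Regular}
Let $\cB$ be reduced and let $S_0\in\cS$. There are an algebra homomorphism $d\colon\Gr(\cB)\to\RR$ and a non-negative element $R=\sum_{T\in\cS}R_TT$ such that:
\begin{enumerate}
\item $d(S)\geq0$ for all $S\in\cS$, $d(S_0)>0$ and $d(R)=1$;
\item $xR-d(x)R\in N$ for all $x\in\Gr(\cB)$, where $N$ is the ideal spanned by the $S\in\cS$ with $d(S)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an ideal \emph{based} if it is spanned by basis elements. Since $\cB$ is reduced, we can choose a based ideal $N$ which is maximal among those containing no power of $S_0$. We work in $\Gr(\cB)/N$, with basis $\cS\setminus N$. There, no power of $S_0$ vanishes, and every non-zero based ideal contains a power of $S_0$.

The basis elements annihilating a given non-negative element span a based ideal. So if $ST=0$ for basis elements $S,T$, then $SS_0^m=0$ for some $m$, and then $S_0^{m'}S_0^m=0$ for some $m'$. This is impossible. Hence products of basis elements are non-zero.

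Let $J$ be a minimal non-zero based ideal, and let $Z$ be the sum of all basis elements. For a basis element $T\in J$, the basis elements occurring in $ZT$ span a non-zero based ideal contained in $J$, hence equal to $J$. Thus $Z$ acts on $J$ by a matrix with strictly positive entries. By the Frobenius--Perron theorem, it has a positive eigenvector $R$ whose eigenspace is one-dimensional.

By commutativity, $xR=d(x)R$ for a homomorphism $d$. For $S\in\cS\setminus N$, the element $SR$ is non-negative and non-zero, so $d(S)>0$. We rescale $R$ so that $d(R)=1$, and lift $d$ and $R$ to $\Gr(\cB)$.
\end{proof}

Since $N$ is a based ideal, we have
\begin{equation}\label{NullLabels}
V(X_1,\ldots,X_n;S)=0\quad\text{if $d(S)>0$ and some $X_i$ lies in $N$.}
\end{equation}

\section{The squared braiding is quasi-unipotent}\label{s3}

In this section, $\cB$ is a reduced finite braided category, and the characteristic is arbitrary. Fix $S_0$, $d$, $R$ and $N$ as in Lemma~\ref{Regular}, and a group homomorphism $v\colon\Bbbk^\times\to\RR$.

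Given labels $X_1,\ldots,X_n$ and commuting braids $\alpha,\beta\in P_n$, decompose $Y=X_1\otimes\cdots\otimes X_n$ into joint generalized eigenobjects $Y_{\lambda,\mu}$, and set
\[
(\alpha,\beta)=\sum_{\lambda,\mu}v(\lambda)\,v(\mu)\,d(Y_{\lambda,\mu}).
\]
On any abelian subgroup of $P_n$, this is a symmetric biadditive form. Define
\[
E(X_1,\ldots,X_n)=(\tau_n,\tau_n)=\sum_{S\in\cS}d(S)\sum_\mu v(\mu)^2 ,
\]
where $\mu$ runs through the eigenvalues of $\tau_n$ on $V(X_1,\ldots,X_n;S)$, with multiplicities. By (V1) and (V2), $E$ extends to a symmetric multilinear form on $\Gr(\cB)$. It is non-negative on non-negative arguments. By \eqref{NullLabels}, it vanishes if an argument lies in $N$.

\begin{lemma}\label{SecondMoment}
For $n\geq3$ and $x_1,\ldots,x_n\in\Gr(\cB)$, we have
\[
\sum_{i<j}E\big(x_ix_j,(x_l)_{l\neq i,j}\big)
=\left(\binom n2-2\right)E(x_1,\ldots,x_n)+\sum_{i<j}E(x_i,x_j)\prod_{l\neq i,j}d(x_l).
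\]
\end{lemma}

\begin{proof}
We may assume that the $x_i$ are objects. Let $W$ be the generalized $\mu$-eigenspace of $\tau_n$ in $V(x_1,\ldots,x_n;S)$. It is stable under $P_n$, so \eqref{TwistRelations} gives
\[
\prod_{i<j}\det(A_{ij}|_W)=\mu^{\dim W}.
\]
Apply $v$, multiply by $v(\mu)d(S)$, and sum over $\mu$ and $S$. This yields
\begin{equation}\label{DetIdentity}
\sum_{i<j}(A_{ij},\tau_n)=(\tau_n,\tau_n).
\end{equation}
Next, we claim that
\[
(A_{ij},A_{ij})=E(x_i,x_j)\prod_{l\neq i,j}d(x_l),\qquad
(\tau_nA_{ij}^{-1},\tau_nA_{ij}^{-1})=E\big(x_ix_j,(x_l)_{l\neq i,j}\big).
\]
Conjugating in $B_n$, we may take $(i,j)=(1,2)$. The first equation then follows from the multiplicativity of $d$, and the second from \eqref{TwistRelations} and (V3). It remains to expand the left-hand side of the second equation by biadditivity, sum over $i<j$, and use \eqref{DetIdentity}.
\end{proof}

\begin{proposition}\label{EVanishes}
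We have $E(X,Y)=0$ for all objects $X,Y$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{SecondMoment} to $(x,y,R)$. Since $E(xR,y)=d(x)E(R,y)$, and similarly with $x$ and $y$ interchanged, two terms cancel on each side. We are left with
\begin{equation}\label{ThreePoints}
E(xy,R)=E(x,y,R)+E(x,y).
\end{equation}
Taking $x=y=R$ gives $E(R,R,R)=0$. Lemma~\ref{SecondMoment} for $(R,R,R,R)$ now reads
\[
0=4E(R,R,R,R)+6E(R,R),
\]
so $E(R,R)=0$ by non-negativity.

For an object $X$, Equation~\eqref{ThreePoints} with $y=R$ gives
\[
E(X,R,R)+E(X,R)=d(X)E(R,R)=0.
\]
Hence $E(X,R)=0$ for all $X$. The left-hand side of \eqref{ThreePoints} is therefore always zero, and so $E(X,Y)=0$.
\end{proof}

\begin{theorem}\label{Vafa}
For all $X,Y\in\cB$, the eigenvalues of the squared braiding on $X\otimes Y$ are roots of unity.
\end{theorem}

\begin{proof}
Let $\lambda$ be an eigenvalue, and choose $S_0$ such that $\lambda$ occurs on $\langle S_0,X\otimes Y\rangle$. If $\lambda$ has infinite order, we can choose $v$ with $v(\lambda)\neq0$, since $\RR$ is divisible. Then $E(X,Y)\geq d(S_0)v(\lambda)^2>0$, contradicting Proposition~\ref{EVanishes}.
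\end{proof}

\begin{corollary}\label{FiniteTwists}
If $\operatorname{char}\Bbbk>0$, then $\tau_n$ acts with finite order on every $X_1\otimes\cdots\otimes X_n$.
\end{corollary}

\begin{proof}
Unipotent automorphisms have finite order in positive characteristic, so Theorem~\ref{Vafa} gives the case $n=2$. The general case follows by induction, using (V3) and the commuting factorization $\tau_n=A_{12}\,\partial(\tau_{n-1})$.
\end{proof}

\section{Characteristic polynomials of local systems}\label{s4}

In this section, $K$ is a non-archimedean local field, and local systems are local systems of finite-dimensional $K$-vector spaces. Varieties are complex, smooth, connected and quasi-projective. The field $K$ may have positive characteristic; all differential forms are complex.

\subsection{Projective varieties}

The next theorem is due to Gromov--Schoen \cite{GS}, Katzarkov \cite{Ka} and Eyssidieux \cite{Ey}. The formulation by characteristic polynomials follows the treatment of pluriharmonic norms in \cite{BBT}; see also \cite[Section 2]{Ba} and \cite[Theorems A--C]{DM}.

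\begin{theorem}\label{Harmonic}
To every local system $V$ of rank $r$ on a projective variety $Y$ one can attach a polynomial
\[
\chi_V=t^r+a_1t^{r-1}+\cdots+a_r,\qquad a_i\in H^0(Y,\operatorname{Sym}^i\Omega^1_Y),
\]
with the following properties.
\begin{enumerate}
\item[(H1)] If $0\to V'\to V\to V''\to0$ is exact, then $\chi_V=\chi_{V'}\chi_{V''}$.
\item[(H2)] If $f\colon Y'\to Y$ is a morphism of projective varieties, then $\chi_{f^*V}=f^*\chi_V$.
\item[(H3)] If $\chi_V=t^r$, then all eigenvalues of the monodromy of $V$ have absolute value $1$.
\end{enumerate}
\end{theorem}

We recall how $\chi_V$ arises. The semisimplification of $V$ carries a pluriharmonic norm. Near a general point, this norm is diagonal in a flat basis $e_1,\ldots,e_r$, and the functions $\log\|e_i\|$ are pluriharmonic. The roots of $\chi_V$ are the $(1,0)$-parts of their differentials. The polynomial of a pluriharmonic norm is compatible with direct sums and pullbacks, and depends only on the semisimplification of the underlying local system. If it is $t^r$, the norm is flat, hence invariant under the monodromy.

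\subsection{Local systems which are finite at infinity}

\begin{definition}
A \emph{meromorphic loop} in a variety $U$ is the image of a small circle around the origin, under a holomorphic map from the punctured disc to $U$ which extends to a map from the disc to a projective compactification of $U$. A local system on $U$ is \emph{finite at infinity} if its monodromy along each meromorphic loop has finite order.
\end{definition}

This property passes to subquotients, and to pullbacks along morphisms.

\begin{lemma}\label{Cover}
If $V$ is finite at infinity on $U$, there are a finite Galois cover $\pi\colon Y\to U$ and a projective variety $\overline Y$, containing $Y$ as a dense open subset, such that $\pi^*V$ extends to a local system $\overline V$ on $\overline Y$.
\end{lemma}

\begin{proof}
Choose a compactification $\overline U$ with simple normal crossing boundary, and cover the boundary by finitely many coordinate polydiscs. The intersection of each with $U$ has an abelian fundamental group, generated by finitely many meromorphic loops. Its image in the monodromy group $\Gamma$ of $V$ is therefore finite.

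By Malcev's theorem, the finitely generated linear group $\Gamma$ is residually finite. So it has a normal subgroup $\Gamma'$ of finite index which meets these finite groups, and hence their conjugates, trivially. Let $Y$ be the corresponding cover, and choose $\overline Y$ so that $\pi$ extends to a morphism $\overline Y\to\overline U$. The monodromy around a boundary divisor of $\overline Y$ lies both in $\Gamma'$ and in a conjugate of one of the finite groups. It is thus trivial, and $\pi^*V$ extends.
\end{proof}

\begin{proposition}\label{OpenCase}
The assignment $V\mapsto\chi_V$ extends to local systems which are finite at infinity on arbitrary varieties. The coefficients $a_i$ are algebraic, and \textup{(H1)--(H3)} remain valid.
\end{proposition}

\begin{proof}
Let $f\colon U'\to U$ be a morphism, and let $\overline Y$ and $\overline Y'$ be as in Lemma~\ref{Cover} for $V$ and $f^*V$. Choose a connected finite cover $Y''$ of $Y'$ on which $f$ lifts to a map to $Y$. Choose a projective compactification $\overline Y''$ which maps to both $\overline Y$ and $\overline Y'$. The two extended local systems have isomorphic pullbacks to $Y''$, and hence to $\overline Y''$. By (H2), their polynomials have the same pullback to $Y''$.

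Taking $f$ to be the identity, and the lifts to be deck transformations, we see that $\chi_{\overline V}|_Y$ is Galois invariant. It therefore descends to a polynomial $\chi_V$ on $U$. The same comparison shows that $\chi_V$ is independent of the choices and satisfies (H2). Properties (H1) and (H3) can be checked on $Y$, where they follow from Theorem~\ref{Harmonic}.
\end{proof}

\subsection{Colliding two points}

Let $w_1,\ldots,w_n$ be the coordinates on $\CC^n$. A non-zero polynomial $q\in\CC[z]$ defines, for every $n$, the vector field
\[
\xi_q=\sum_{j=1}^nq(w_j)\frac{\partial}{\partial w_j}.
\]
These fields are tangent to the diagonals. By interpolation, every tangent vector to $\Conf_n$ is the value of some $\xi_q$. If $V$ is finite at infinity on $\Conf_n$, we write $\chi_V(\xi_q)$ for the polynomial in $t$ whose coefficients are the regular functions $a_i(\xi_q,\ldots,\xi_q)$.

\begin{proposition}\label{Collision}
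Let $V$ be finite at infinity on $\Conf_n$.
\begin{enumerate}
\item The function $a_i(\xi_q,\ldots,\xi_q)$ is a polynomial in $w_1,\ldots,w_n$, of degree at most $i\deg q$.
\item Let $n\geq2$, and assume that the restriction $V'$ of $V$ along $\partial$ is finite at infinity on $\Conf_{n-1}$. Then $\chi_V(\xi_q)|_{w_1=w_2}=\chi_{V'}(\xi_q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $n=1$ the local system is trivial and $\chi_V=t^r$, so let $n\geq2$. Use the coordinates $x=w_2-w_1$ and $y=(w_1,w_3,\ldots,w_n)$. Let $D\cong\Conf_{n-1}$ be the locus where $x=0$ and $y\in\Conf_{n-1}$. We have
\[
\xi_q=h\,x\frac{\partial}{\partial x}+\xi'_q ,
\]
where $h$ is a polynomial and $\xi'_q$ is the corresponding field in the variables $y$.

\emph{Absence of poles.} Choose $\overline Y$ as in Lemma~\ref{Cover}, blown up so that $\pi$ extends to a morphism $\overline Y\to(\mathbb P^1)^n$. Let $\overline D_1\subset\overline Y$ be a prime divisor dominating the closure of $D$. It has a smooth dense open subset $D_1$, mapping to $D$, near each point of which $\pi$ is given in local analytic coordinates by
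\[
(u,y)\mapsto(x,y)=(u^e,y),\qquad D_1=\{u=0\}.
\]
The field $\xi_q$ lifts to $\widetilde\xi=\frac he\,u\frac{\partial}{\partial u}+\xi'_q$, which is holomorphic and tangent to $D_1$. Hence $\pi^*\big(\chi_V(\xi_q)\big)=\chi_{\overline V}(\widetilde\xi)$ is holomorphic near $D_1$, and $\chi_V(\xi_q)$ has no pole along $D$. The same argument applies to every diagonal. So the coefficients of $\chi_V(\xi_q)$ are rational functions on $\CC^n$ without poles, i.e.\ polynomials.

\emph{The degree.} For $c\in\CC^\times$, the dilation $w\mapsto cw$ of $\Conf_n$ is homotopic to the identity. By (H2), it preserves $a_i$. Therefore $a_i(\xi_{z^{m_1}},\ldots,\xi_{z^{m_i}})$ is a homogeneous rational function of degree $\sum_j(m_j-1)$. Expanding $q$ into monomials completes the proof of (1).

\emph{The restriction.} Since $\widetilde\xi$ is tangent to $D_1$, property (H2) shows that the pullback of $\chi_V(\xi_q)|_D$ to $D_1$ is $\chi_{\overline V|_{D_1}}(\xi'_q)$. It remains to prove that $\overline V|_{D_1}$ and $(\pi|_{D_1})^*V'$ have the same polynomial.

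The coordinate $x$ identifies the fundamental group of a punctured tubular neighbourhood of $D$ with $P_{n-1}\times\mathbb Z$. The element $(\beta,m)$ maps to $\partial(\beta)A_{12}^m\in P_n$. Let $\gamma$ be a loop in $D_1$. Push it slightly off $D_1$, and project it to this neighbourhood. The result has class $(\pi_*\gamma,m)$ for some $m$, so the monodromies satisfy
\[
\overline V(\gamma)=V'(\pi_*\gamma)\,V(A_{12})^m .
\]
The operator $V(A_{12})$ commutes with the monodromy of $V'$. It has finite order, since $A_{12}$ is a meromorphic loop. Thus $\gamma\mapsto\overline V(\gamma)V'(\pi_*\gamma)^{-1}$ is a homomorphism with finite image. The two local systems become isomorphic on the finite cover of $D_1$ defined by its kernel, and (H2) shows that their polynomials agree.
\end{proof}

\section{Braid groups act through finite quotients}\label{s5}

\subsection{Polynomial functions on finite subsets}

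\begin{lemma}\label{Ran}
Let $Q_j\in\CC[z_1,\ldots,z_j]$, for $j\geq1$, be symmetric polynomials of degree at most $\delta$, such that
\[
Q_{j+1}(z_1,z_1,z_2,\ldots,z_j)=Q_j(z_1,z_2,\ldots,z_j).
\]
Then all the $Q_j$ are equal to the same constant.
\end{lemma}

\begin{proof}
The value $Q_j(z_1,\ldots,z_j)$ depends only on the set $A=\{z_1,\ldots,z_j\}$; we denote it by $Q(A)$. Let $A\subset\CC$ be finite, possibly empty, let $a,b\in\CC$, and choose an odd number $j>\delta$.

The function $Q(A\cup\{z_1,\ldots,z_j\})$ is a polynomial in $z_1,\ldots,z_j$ of degree less than $j$, so each of its monomials omits a variable. It is therefore annihilated by taking, in each variable in turn, the difference of the values at $a$ and at $b$. Explicitly,
\[
Q(A\cup\{a\})-Q(A\cup\{b\})+Q(A\cup\{a,b\})\sum_{0<i<j}(-1)^i\binom ji=0 .
\]
The last sum is zero, since $j$ is odd. Hence $Q(A\cup\{a\})=Q(A\cup\{b\})$. This says that every $Q_l$ is independent of each of its variables. The constants agree by the assumed relation.
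\end{proof}

\subsection{The characteristic polynomials are trivial}

For the rest of this section, $\operatorname{char}\Bbbk=p>0$ and $\cB$ is a reduced finite braided category.

\begin{lemma}\label{FiniteAtInfinity}
A meromorphic loop in $\Conf_n$ acts with finite order on every $X_1\otimes\cdots\otimes X_n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. The loop is given by distinct germs of meromorphic functions $w_1(s),\ldots,w_n(s)$. Subtracting $w_1(s)$ from all of them does not change its free homotopy class, so assume $w_1=0$.

Write $w_j=s^m\widetilde w_j$, where the $\widetilde w_j$ are holomorphic and do not all vanish at $0$. The factor $s^m$ contributes the central element $\tau_n^m$, which has finite order by Corollary~\ref{FiniteTwists}. Group the indices according to the value of $\widetilde w_j(0)$. There are at least two groups, and for small $|s|$ they stay in disjoint discs. Up to conjugation in $B_n$, the loop $\widetilde w$ is thus a juxtaposition of meromorphic loops on fewer strands. It acts by a tensor product of automorphisms of finite order.
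\end{proof}

The category $\cB$ is described by finitely many structure constants. Indeed, in both cases of Definition~\ref{FiniteDef}, it is given by a basic finite-dimensional algebra, a bimodule representing the tensor product, and bimodule isomorphisms representing the associator and the braiding. So $\cB$ has a form $\cB_0$ over a finitely generated subfield $\Bbbk_0\subset\Bbbk$. We take $\Bbbk_0$ large enough for the algebra to be split. Then $\cB_0$ has the same set $\cS$ and the same Grothendieck algebra as $\cB$, and (V1)--(V3) hold over $\Bbbk_0$.

Fix an embedding of $\Bbbk_0$ into a local field $K$. In this subsection, labels are objects of $\cB_0$, and we extend scalars in $V(X_1,\ldots,X_n;S)$ from $\Bbbk_0$ to $K$. By Lemma~\ref{FiniteAtInfinity}, these local systems are finite at infinity.

Fix $S_0$, $d$, $R$ and $N$ as in Lemma~\ref{Regular}. Fix also a non-zero $q\in\CC[z]$ and an integer $k\geq1$. Let $s_k(V)$ denote the sum of the $k$-th powers of the roots of $\chi_V(\xi_q)$, and define
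\[
F(X_1,\ldots,X_n)=\sum_{S\in\cS}d(S)\,s_k\big(V(X_1,\ldots,X_n;S)\big).
\]
This is a function of $w=(w_1,\ldots,w_n)$. We denote its value by $F(X_1,\ldots,X_n;w)$.

\begin{lemma}\label{FProperties}
The assignment $F$ extends multilinearly to $\Gr(\cB)$, and has the following properties.
\begin{enumerate}
\item $F(x_1,\ldots,x_n)$ is a polynomial in $w$, of degree at most $k\deg q$.
\item It is invariant under simultaneous permutations of the $x_i$ and the $w_i$.
\item $F(x_1,x_2,x_3,\ldots,x_n)|_{w_1=w_2}=F(x_1x_2,x_3,\ldots,x_n)$.
\item It vanishes if $n=1$, and also if some $x_i$ lies in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multilinearity follows from (V1) and (H1). Claim (1) follows from Proposition~\ref{Collision}(1) and Newton's identities. Claim (2) follows from (V2) and (H2), and claim (3) from (V3) and Proposition~\ref{Collision}(2). For $n=1$ the local systems are pulled back from a point, so their polynomials are powers of $t$. The rest of (4) follows from \eqref{NullLabels}.
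\end{proof}

The bound in (1) does not depend on $n$, which allows us to apply Lemma~\ref{Ran}.

\begin{proposition}\label{FVanishes}
For all $x_1,\ldots,x_n\in\Gr(\cB)$, we have $F(x_1,\ldots,x_n,R)=0$.
\end{proposition}

\begin{proof}
Fix $w\in\CC^n$, where we allow $n=0$, and put
\[
Q_j(z_1,\ldots,z_j)=F(x_1,\ldots,x_n,\underbrace{R,\ldots,R}_{j};w,z_1,\ldots,z_j).
\]
Since $R^2-R\in N$, Lemma~\ref{FProperties} shows that these polynomials satisfy the assumptions of Lemma~\ref{Ran}. They are thus equal to one constant, which may depend on $w$.

For $n=0$ this constant is $Q_1=F(R)=0$. Hence $F(R,\ldots,R)=0$, for any number of arguments. For $n\geq1$, we compute the constant by placing one copy of $R$ at each of the points $w_i$:
\[
Q_1=Q_n(w)=F(x_1R,\ldots,x_nR;w)=d(x_1)\cdots d(x_n)\,F(R,\ldots,R;w)=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{Bounded}
Let $X_1,\ldots,X_n\in\cB_0$. Every eigenvalue $\lambda\in\Bbbk_0$ of a pure braid $\beta$ on $X_1\otimes\cdots\otimes X_n$ has absolute value $1$ in $K$.
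\end{proposition}

\begin{proof}
Let $Y_\lambda$ be the generalized eigenobject. Take $S_0$ to be one of its constituents, so that $d(Y_\lambda)>0$. For $S,T\in\cS$, put $V_{T,S}=V(X_1,\ldots,X_n,T;S)$. Proposition~\ref{FVanishes} says that, for all $q$ and all $k\geq1$,
\begin{equation}\label{Moments}
\sum_{T,S}R_T\,d(S)\,s_k(V_{T,S})=0 .
\end{equation}

Fix $q$ and a point of $\Conf_{n+1}$. Consider the pairs $(T,S)$ with $R_Td(S)>0$, and let $\rho_1,\ldots,\rho_m$ be the distinct non-zero roots of the corresponding polynomials $\chi_{V_{T,S}}(\xi_q)$ at this point. Equation~\eqref{Moments} becomes $\sum_ic_i\rho_i^k=0$ for all $k\geq1$, with real coefficients $c_i>0$. By the Vandermonde determinant, this forces $m=0$.

Every tangent vector is the value of some $\xi_q$. So $\chi_{V_{T,S}}$ is a power of $t$ whenever $R_Td(S)>0$. By (H3), all monodromy eigenvalues of these $V_{T,S}$ have absolute value $1$.

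Finally, we have
\[
\sum_{T,S}R_T\,d(S)\dim\langle S,Y_\lambda\otimes T\rangle=d(Y_\lambda)\,d(R)>0 .
\]
Hence $\langle S,Y_\lambda\otimes T\rangle\neq0$ for some pair with $R_Td(S)>0$. For this pair, $\lambda$ is an eigenvalue on $V_{T,S}$ of the braid obtained from $\beta$ by adding a straight strand on the right.
\end{proof}

\subsection{The main theorem}

We now combine the results of this section.

\begin{theorem}\label{Main}
Let $\cB$ be a reduced finite braided category over a field of characteristic $p>0$. For all $X_1,\ldots,X_n\in\cB$, the image of $P_n$ in the automorphism group of $X_1\otimes\cdots\otimes X_n$ is finite. In particular, $B_n$ acts on every $X^{\otimes n}$ through a finite quotient.
\end{theorem}

\begin{proof}
Let $\lambda$ be an eigenvalue of a pure braid on $X_1\otimes\cdots\otimes X_n$. By (V1), it also occurs for some choice of labels in $\cS$. Enlarging $\Bbbk_0$, we may assume that $\lambda\in\Bbbk_0$.

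Suppose that $\lambda$ is transcendental over $\FF_p$, and extend it to a transcendence basis of $\Bbbk_0$. The field $\FF_p((s))$ has infinite transcendence degree, so the subfield generated by this basis embeds into it, with $\lambda\mapsto s$. This extends to an embedding of $\Bbbk_0$ into a finite extension $K$ of $\FF_p((s))$. In $K$ we have $|\lambda|<1$, contradicting Proposition~\ref{Bounded}.

Thus all eigenvalues are algebraic over $\FF_p$, hence roots of unity. As the characteristic is positive, every pure braid acts with finite order. The image of $P_n$ is therefore a finitely generated periodic linear group. Such a group is finite by Schur's theorem, which holds over any field; see \cite[Chapter 4]{We}. The last claim follows since $P_n$ has finite index in $B_n$.
\end{proof}

\section{Rigidity in families}\label{s6}

In this section, $\operatorname{char}\Bbbk=p>0$.

\subsection{Fusion categories and bialgebras}

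\begin{lemma}\label{Families}
Let $\mathcal V$ be a reduced affine scheme of finite type over $\Bbbk$, and let $\rho\colon B_n\to\operatorname{GL}_r(\Bbbk[\mathcal V])$ be a representation. Suppose that $\rho$ has finite image at the generic point of each irreducible component. Then $\rho$ has finite image, and the characteristic polynomial of each $\rho(\beta)$ is constant on the connected components of $\mathcal V$.
\end{lemma}

\begin{proof}
The ring $\Bbbk[\mathcal V]$ embeds into the product of the function fields of the finitely many components, so the image is finite. If $m$ is its order, the eigenvalues of $\rho(\beta)$ at every point are $m$-th roots of unity. The coefficients of the characteristic polynomial are thus regular functions taking finitely many values.
\end{proof}

Let $\cC$ be a fusion category. Its center $\cZ(\cC)$ is a finite braided tensor category, not necessarily semisimple; see \cite[Section 7.13]{EGNO}. The forgetful functor has a left adjoint, which sends $Y$ to $\bigoplus_SS^*\otimes Y\otimes S$, the sum being over the simple objects; see \cite{BV}. Let $I_{\cC}$ be its value on the sum of the simple objects. Every object of $\cZ(\cC)$ is a quotient of some $I_{\cC}^{\oplus m}$.

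\begin{theorem}\label{FusionFamilies}
Fix a fusion ring, and let $\cC$ range over the fusion categories over $\Bbbk$ with this Grothendieck ring.
\begin{enumerate}
\item For every $n$, there is a normal subgroup of finite index in $B_n$ which acts trivially on $X^{\otimes n}$, for all $\cC$ and all $X\in\cZ(\cC)$.
\item The categories $\cC$ fall into finitely many classes such that, for all $n$, all $\beta\in B_n$ and all simple $U$, the characteristic polynomial of $\beta$ on $\Hom_{\cC}(U,I_{\cC}^{\otimes n})$ depends only on the class of $\cC$.
\item One finite field contains the coefficients of all these polynomials.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix vector spaces whose dimensions are the fusion multiplicities. The monoidal structures with these multiplicity spaces form an affine variety, whose coordinates are the entries of the associator and of its inverse. Rigidity means that the scalars given by the zigzag composites of the simple objects are non-zero. These scalars are among the coordinates. So the rigid structures form an affine open subset $\mathcal V$, which we take with its reduced structure. It is defined over $\FF_p$, and every $\cC$ occurs as a point of $\mathcal V$.

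Dividing by the zigzag scalars, we obtain evaluations and coevaluations which are regular on $\mathcal V$. The half-braiding of $I_{\cC}$ is a sum of composites of associators, evaluations, coevaluations and dual basis vectors of the multiplicity spaces. Hence $B_n$ acts on $\Hom_{\cC}(U,I_{\cC}^{\otimes n})$ by matrices over $\Bbbk[\mathcal V]$, defined over $\FF_p$.

A geometric generic point of $\mathcal V$ is a fusion category over a larger algebraically closed field. Applying Theorem~\ref{Main} to its center verifies the assumption of Lemma~\ref{Families}. This proves (2), the classes being given by the connected components of $\mathcal V$. Each component has a point over a finite field, which proves (3).

The lemma also gives a normal subgroup of finite index in $B_n$, which we may take inside $P_n$, acting trivially on every $I_{\cC}^{\otimes n}$. It then acts trivially on $(I_{\cC}^{\oplus m})^{\otimes n}$, and on the quotient $X^{\otimes n}$. This proves (1).
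\end{proof}

\begin{theorem}\label{BialgebraFamilies}
Fix $r\geq1$, and let $H$ range over the quasitriangular bialgebras of dimension $r$ over $\Bbbk$.
\begin{enumerate}
\item For every $n$, there is a normal subgroup of finite index in $B_n$ which acts trivially on $X^{\otimes n}$, for all $H$ and all finite-dimensional $H$-modules $X$.
\item The $H$ fall into finitely many classes such that, for all $n$ and all $\beta\in B_n$, the characteristic polynomial of $\beta$ on $H^{\otimes n}$ depends only on the class of $H$.
\item One finite field contains the coefficients of all these polynomials.
\end{enumerate}
\end{theorem}

\begin{proof}
The structure constants of $H$, together with the $R$-matrix and its inverse, are coordinates on an affine variety $\mathcal V$ defined over $\FF_p$. The braid group acts on $H^{\otimes n}$ by matrices over $\Bbbk[\mathcal V]$. At each geometric point, the finite-dimensional modules form a reduced finite braided category, in which every object is a quotient of some $H^{\oplus m}$. We conclude as in the proof of Theorem~\ref{FusionFamilies}.
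\end{proof}

\subsection{The hypotheses cannot be omitted}

\begin{example}
Let $c\in\Bbbk^\times$ be transcendental over $\FF_p$. The category of finite-dimensional $\mathbb Z_{\geq0}$-graded vector spaces has a braiding which is $c^{ij}$ times the flip in bidegree $(i,j)$. It is reduced but not finite, and its squared braiding has infinite order.

Its quotient by the objects concentrated in degrees at least $3$ is finite, semisimple and braided, but not reduced. The squared braiding in bidegree $(1,1)$ is still $c^2$. So both hypotheses of Theorems~\ref{Vafa} and~\ref{Main} are needed.
\end{example}

\begin{example}
Let $H=\Bbbk[x_1,\ldots,x_m]/(x_1^p,\ldots,x_m^p)$, with all $x_i$ primitive. Every matrix $b=(b_{ij})$ gives an $R$-matrix
\[
\prod_{i,j}\ \sum_{l=0}^{p-1}\frac{b_{ij}^l}{l!}\,x_i^l\otimes x_j^l .
\]
The bialgebra automorphisms of $H$ are the linear changes of the variables. So the isomorphism classes of these quasitriangular bialgebras are the congruence classes of matrices $b$. For $m\geq2$ there are infinitely many. Hence a class in Theorem~\ref{BialgebraFamilies} can contain a continuous family, and in this generality only the spectral form of rigidity can hold.
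\end{example}

\end{document}
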